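\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\title{How Far Good Experience Can Raise Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Feedback obtained through a joint activity can stop the activity while it still benefits both partners on average. \citet{zhang2026} gives a condition under which every stop is of this kind. The proof bounds public beliefs about a responder's daily preference and long-run type, and shows by a separate argument that the activity is never blocked without feedback. We derive both facts from one short lemma: the posterior mean of the type never exceeds the larger of its prior mean and the highest probability yet assigned to wanting the activity. The resulting proof is self-contained and gives a stronger theorem. Whatever the persistence of preferences, beliefs never pass the posterior produced by one positive report at the participation threshold. Both the persistence correction and the persistence restriction in the original result can therefore be dropped. No lower ceiling holds for all priors.
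\end{abstract}

\section{Introduction}\label{sec:introduction}

When evidence about an activity comes only from taking part, beliefs that end participation also end the evidence. If the unknown quantity is fixed, beliefs can then overshoot the stopping point by at most one observation. But partners may be learning two things at once: whether one of them wants the activity today, and how often that person wants it in general. Participation depends on the first belief, while evidence accumulates in the second. Can the second belief carry the pair further than one observation would?

This question underlies the main result of \citet[Proposition~4.2]{zhang2026}. In that model, a responder pays a cost when joining is attributed to personal interest. The activity is blocked once the public forecast of interest exceeds a participation threshold, although it benefits both partners on average up to a higher payoff threshold. The result places a ceiling on the beliefs that experience can produce. If the ceiling is below the payoff threshold, feedback cannot help either partner, and it hurts both whenever it blocks a valuable opportunity with positive probability.

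The original proof has two separate parts. With feedback, it combines a covariance lemma, an auxiliary bound on beliefs before each report, and an induction over the possible observations. This gives a ceiling that rises with the persistence of preferences and is too high to settle the benchmark without feedback. The benchmark needs a second induction, which distinguishes histories by their last informative choice and uses the Jensen and Cauchy--Schwarz inequalities.

We replace both parts with a maximum principle. The posterior mean of the responder's type is at most a weighted average of today's preference posterior and the earlier posterior means of the type (Lemma~\ref{lem:max}). It therefore cannot be the first belief to cross any level. Only the belief about today's preference has to be followed, and for that belief the one-observation argument applies. A single induction of a few lines then covers experience and the benchmark together (Proposition~\ref{prop:main}).

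The ceiling obtained this way does not involve persistence. It implies the original result in full (Corollary~\ref{cor:original}), and it is the lowest ceiling valid for all type distributions (Proposition~\ref{prop:sharp}).

Section~\ref{sec:literature} credits earlier work and Section~\ref{sec:model} states the model. Section~\ref{sec:learning} contains the whole proof. Sections~\ref{sec:scope} and~\ref{sec:conclusion} discuss sharpness and scope and conclude.

\section{Related literature}\label{sec:literature}

The model and the theorem are due to \citet{zhang2026}, whose proof is the only one we know. We keep two of its ideas and prove everything that we use. The first is to divide the type distribution on unwanted days by the probability of drawing an unwanted day, which leaves a combination of earlier posteriors. This appears in Lemma~B.1 of that paper, for the benchmark. The second is that affine payoffs cancel between feedback regimes except at blocked opportunities (Proposition~4.1 there). Our addition is that, relative to the same combination of posteriors, the type distribution on wanted days has a monotone density factor. This observation yields the maximum principle and removes the need to distinguish histories.

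The tools are classical. Carrying a likelihood-ratio order through a Bayesian filter is a standard method for partially observed Markov models \citep{lovejoy1987,krishnamurthy2015}. Here the order compares two conditional distributions of an unknown parameter within one filter. We turn it into a bound on a mean by Chebyshev's inequality for monotone functions \citep{hlp1952}. For a single draw, that bound is an equality and is the credibility formula of \citet{buhlmann1967}.

Bounding a belief by a stopping threshold plus one observation is familiar from social learning with bounded signals \citep{smith2000}; \citet[Theorem~2]{kovalenko2026} give a recent instance. The unknown state is fixed in those models. Lemma~\ref{lem:max} makes the argument available when the state changes according to an unknown type.

\section{Participation and feedback}\label{sec:model}

We restate the environment of \citet[Section~4]{zhang2026}, omitting messages, which are uninformative under its prescribed behavior.

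\subsection{Payoffs and preferences}

On a given day the responder either wants the activity, $\theta=H$, or does not, $\theta=L$. The activity is implemented only when the proposer wants it. The proposer (party~1) then receives $v_\theta$. The responder (party~2) receives $d_\theta-\kappa q$, where $q$ is the public probability of $H$ at implementation. Without implementation, both receive zero.

\begin{assumption}[Payoffs]\label{ass:payoffs}
$0<d_L<d_H<\kappa$ and $0<v_L\le v_H$.
\end{assumption}

\noindent These inequalities follow from Assumption~3.1 of \citet{zhang2026}. With $\Delta=d_H-d_L$, the participation threshold and the payoff threshold are
\[
c_*=\frac{d_L}{\kappa},\qquad \widehat p=\frac{d_L}{\kappa-\Delta},\qquad 0<c_*<\widehat p<1.
\]

An unobserved type $\pi\in(0,1)$ is drawn once from an arbitrary prior with mean $\bar\pi\le c_*$. Given $\pi$, the first preference $\theta_1$ is $H$ with probability $\pi$, and for a persistence $\gamma\in[0,1)$,
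\begin{equation}\label{eq:transition}
\Pr(\theta_{j+1}=H\mid\pi,\theta_1,\dots,\theta_j)=\gamma\ind\{\theta_j=H\}+(1-\gamma)\pi.
\end{equation}
A public indicator $O_j$ records whether day $j$ offers an opportunity; observing it leaves beliefs about the type and preferences unchanged. The proposer wants the activity with probability $\eta$, independently across days and of everything else. All these processes are exogenous.

The \emph{forecast} $P_j$ is the public probability of $\theta_j=H$ before the day's choice. The \emph{type judgment} is the public posterior mean of $\pi$. Let $q_j$ and $m_j$ be the probability of $\theta_j=H$ and the type judgment at the end of day $j$, and set $m_0=\bar\pi$. By~\eqref{eq:transition},
\begin{equation}\label{eq:forecast}
P_1=\bar\pi,\qquad P_{j+1}=\gamma q_j+(1-\gamma)m_j.
\end{equation}
In particular, every forecast is positive. All statements about beliefs refer to public histories of positive probability.

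\subsection{Choices and reports}

If $O_j=0$ or $P_j>c_*$, there is no participation. Otherwise a public lottery selects \emph{joint acceptance} with probability $\lambda(1-\chi)$, \emph{mixed acceptance} with probability $\lambda\chi$, and no participation with probability $1-\lambda$. In the first two cases the proposer offers the activity exactly when they want it, and an accepted offer is implemented. Under joint acceptance the responder always accepts. Under mixed acceptance $H$ accepts, and $L$ accepts with probability
\[
\ell_*(P_j)=\frac{P_j(1-c_*)}{(1-P_j)c_*}\in(0,1],
\]
so acceptance moves the probability of $H$ to $c_*$ and rejection moves it to zero.

Under \emph{experience}, denoted by $Z$, a public report follows each implementation with probability $\zeta$. Conditional on the day's preference $\theta$, it is independent of everything else and positive with probability $k_\theta$, where $0<k_L\le k_H\le1$. Write $\Lambda=k_H/k_L$. The \emph{benchmark} $\varnothing$ has the same processes and the same $\lambda$ and $\chi$, but no reports.

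In both regimes, each public observation on day $j$ updates the joint posterior of $(\pi,\theta_j)$ through likelihoods $e_H$ and $e_L$ for the two preferences such that
\begin{equation}\label{eq:observations}
e_H\text{ and }e_L\text{ do not depend on }\pi,\qquad e_L>0.
\end{equation}
Positivity holds because $\ell_*(P_j)>0$ and $k_L>0$, and every other observation has $e_L\ge e_H$.

For a finite set of days $\mathcal W$, let $\mathcal U_i(Z)$ and $\mathcal U_i(\varnothing)$ be party $i$'s expected total payoffs. Put $G_j=\lambda$ if $O_j=1$ and the proposer wants the activity, and $G_j=0$ otherwise. Such an opportunity is \emph{blocked} when $P_j>c_*$. The expected weight blocked by experience is
\[
B=\E\Bigl[\sum_{j\in\mathcal W}G_j\ind\{P_j^Z>c_*\}\Bigr].
\]

\section{What experience can teach}\label{sec:learning}

\subsection{The type judgment cannot cross a level first}

On day 1, the joint posterior is the prior multiplied by $\pi$ in state $H$ and by $1-\pi$ in state $L$, up to constants. On later days it has almost the same form. The prior is replaced by a combination of earlier posteriors, and state $H$ carries an extra factor that can only favor lower types.

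\begin{lemma}[A maximum principle]\label{lem:max}
Suppose preferences follow~\eqref{eq:transition} and all public observations satisfy~\eqref{eq:observations}. At any point of day $j$, the probability $q$ of $\theta_j=H$ and the type judgment $m$ satisfy
\[
m\le\max\{q,m_0,\dots,m_{j-1}\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the form of the posterior.} We claim that, given the public history,
\begin{equation}\label{eq:form}
\Pr(\pi\in dz,\ \theta_j=L)=(1-z)\,\nu(dz),\qquad
\Pr(\pi\in dz,\ \theta_j=H)=z\,t(z)\,\nu(dz),
\end{equation}
where $t:(0,1)\to[0,\infty)$ is nonincreasing and $\nu$ is a nonnegative linear combination of the prior and the type posteriors at the ends of days $1,\dots,j-1$.

Initially $\nu$ is the prior and $t=1$. An observation multiplies $\nu$ by a positive constant and $t$ by $e_H/e_L$, which preserves the claim. At the end of a day, the type posterior is $\mu=[1+z(t-1)]\nu$. By~\eqref{eq:transition}, the next day starts in the form~\eqref{eq:form} with
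\[
\nu'=\gamma\nu+(1-\gamma)\mu,\qquad t'\nu'=\gamma t\nu+(1-\gamma)\mu.
\]
So $\nu'$ is a combination of the required kind, and we can take
\[
t'=1+\frac{\gamma(t-1)}{D}\ge0,\qquad D=1+(1-\gamma)z(t-1)>0.
\]
As a function of $(t,z)$, this expression has partial derivatives $\gamma/D^2\ge0$ and $-\gamma(1-\gamma)(t-1)^2/D^2\le0$. Since $t$ is nonincreasing in $z$, so is $t'$.

\emph{Step 2: the mean.} Let $Y$ be distributed as $\nu$ normalized. Its mean $y$ is a weighted average of $m_0,\dots,m_{j-1}$. Put $R=\operatorname{Var}(Y)/[y(1-y)]\in[0,1]$. By~\eqref{eq:form}, the mean type given $L$ is
\[
\frac{\E[Y(1-Y)]}{\E[1-Y]}=(1-R)y.
\]
Reweighting by a nonincreasing function cannot raise a mean.\footnote{This is Chebyshev's inequality. In the case at hand, let $a=\E[Y^2]/\E[Y]$ and take expectations in $Y(Y-a)\,[t(Y)-t(a)]\le0$. Since $\E[Y(Y-a)]=0$, this gives $\E[Y^2t(Y)]\le a\,\E[Y t(Y)]$.} If $q>0$, the mean type given $H$ is therefore
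\[
\frac{\E[Y^2t(Y)]}{\E[Y t(Y)]}\le\frac{\E[Y^2]}{\E[Y]}=R+(1-R)y.
\]
Averaging with weights $1-q$ and $q$ gives
\begin{equation}\label{eq:credibility}
m\le Rq+(1-R)y\le\max\{q,m_0,\dots,m_{j-1}\}.\qedhere
\end{equation}
\end{proof}

\subsection{The ceiling and the cost of stopping}

Let $P^+$ be the posterior after one positive report at prior $c_*$:
\begin{equation}\label{eq:ceiling}
P^+=\frac{\Lambda c_*}{1+(\Lambda-1)c_*}.
\end{equation}

\begin{proposition}[One report beyond the threshold]\label{prop:main}
In the model of Section~\ref{sec:model}, for every $\gamma\in[0,1)$ and all $\lambda,\chi\in[0,1]$:
\begin{enumerate}
\item[(i)] At every point of every day, the probability of $H$ and the type judgment are at most $P^+$ under experience, and at most $c_*$ in the benchmark.
\item[(ii)] If $P^+\le\widehat p$, no blocked forecast exceeds $\widehat p$, and $\mathcal U_i(Z)\le\mathcal U_i(\varnothing)$ for both parties and every finite $\mathcal W$. If $P^+<\widehat p$, both inequalities are strict when $B>0$ and both are equalities when $B=0$.
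\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $K=P^+$ under experience and $K=c_*$ in the benchmark, so that $m_0\le c_*\le K$. Suppose both beliefs were at most $K$ on all days before $j$. Then $P_j\le K$ by~\eqref{eq:forecast}. If $P_j>c_*$, nothing is learned on day $j$. If $P_j\le c_*$, the day's choices leave the probability of $H$ at $P_j$, $c_*$ or $0$, and a report, if there is one, multiplies its odds by at most $\Lambda$. In either case this probability stays at most $K$ throughout day $j$. By Lemma~\ref{lem:max}, so does the type judgment.

(ii) Consider an offer at forecast $P\le c_*$. Averaging over the two preferences and the two forms of acceptance, the parties expect
\[
\begin{aligned}
\phi_1(P)&=(1-\chi)\bigl[Pv_H+(1-P)v_L\bigr]+\chi P\Bigl[v_H+\frac{1-c_*}{c_*}v_L\Bigr],\\
\phi_2(P)&=(1-\chi)(\kappa-\Delta)(\widehat p-P)+\chi\Delta P.
\end{aligned}
\]
Extend these affine functions to $[0,1]$. Both are positive on $(0,\widehat p)$ and nonnegative at $\widehat p$. In either regime, party $i$'s expected payoff on day $j$ is
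\[
\E\bigl[G_j\phi_i(P_j)\bigr]-\E\bigl[G_j\phi_i(P_j)\ind\{P_j>c_*\}\bigr].
\]
Since $\phi_i$ is affine and $O_j$ is public, iterated expectations turn the first term into $\lambda\eta\,\E[O_j\,\phi_i(\ind\{\theta_j=H\})]$, which is the same in both regimes. By (i), the second term vanishes in the benchmark. Hence
\begin{equation}\label{eq:loss}
\mathcal U_i(\varnothing)-\mathcal U_i(Z)=\E\Bigl[\sum_{j\in\mathcal W}G_j\,\phi_i(P_j^Z)\ind\{P_j^Z>c_*\}\Bigr].
\end{equation}
By (i) again, every blocked forecast lies in $(c_*,P^+]$. On this interval $\phi_i$ is nonnegative if $P^+\le\widehat p$ and positive if $P^+<\widehat p$, which proves (ii).
\end{proof}

The original theorem follows because its ceiling is at least $P^+$.

\begin{corollary}[Zhang, 2026, Proposition 4.2]\label{cor:original}
Suppose also that $c_*\le1-\gamma$, and let
\[
\overline P=\frac{c_*[\Lambda+\gamma/(1-\gamma)]}{1+c_*(\Lambda-1)}.
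\]
Then $\overline P\le1$, and under experience the forecast and the type judgment, before and after each day's choice, are at most $\overline P$. Part (ii) of Proposition~\ref{prop:main} holds with $\overline P$ in place of $P^+$.
\end{corollary}

\begin{proof}
The inequality $\overline P\le1$ rearranges to $c_*\le1-\gamma$. The rest follows from $P^+\le\overline P$.
\end{proof}

\section{Sharpness and scope}\label{sec:scope}

Comparing odds shows that $P^+\le\widehat p$ if and only if
\begin{equation}\label{eq:condition}
\Lambda\le\frac{\kappa-d_L}{\kappa-d_H}.
\end{equation}
Neither the ceiling nor this condition can be improved without restricting the prior or the participation rule.

\begin{proposition}[The ceiling is sharp]\label{prop:sharp}
Fix any $\gamma\in[0,1)$. Suppose $\lambda,\eta,\zeta>0$ and $\Pr(O_1=O_2=1)>0$.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, some prior with mean $c_*$ gives $P_2^Z>P^+-\varepsilon$ with positive probability.
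\item[(ii)] If~\eqref{eq:condition} fails and $\chi=0$, some prior with mean $c_*$ gives $\mathcal U_2(Z)>\mathcal U_2(\varnothing)$ for $\mathcal W=\{1,2\}$.
\end{enumerate}
\end{proposition}

The priors used in Appendix~\ref{app:sharp} concentrate near zero and one. A report about one day then says nearly as much about the type as about that day.

At the baseline payoffs of \citet[Section~5.2]{zhang2026}, $d_L=3/2$, $d_H=5/2$ and $\kappa=3$, condition~\eqref{eq:condition} is $\Lambda\le3$. The original condition is $\Lambda+4\gamma/(1-\gamma)\le3$. For the report calibrated there to couples' diaries, $\Lambda=264/173$, the original condition requires $\gamma\le255/947\approx0.27$. Proposition~\ref{prop:main} gives $P^+=264/437<3/4=\widehat p$ for every $\gamma<1$. The conclusion for this report thus needs no estimate of persistence. This also accounts for the simulation finding in Section~6.4 of that paper that the report lowers the responder's payoff at every persistence computed.

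As in the original theorem, the participation rule is a hypothesis. \citet{zhang2026} supports it by an equilibrium analysis of a single encounter, which our proof does not use. Part (i) of Proposition~\ref{prop:main} never uses the lottery probabilities, so it allows any choice among the three forms of play at forecasts up to $c_*$ that is based on the public history. Opportunities that depend on the type would violate~\eqref{eq:observations}, and we make no claim about them or about partners who look ahead.

\section{Conclusion}\label{sec:conclusion}

When all evidence concerns the current preference, the judgment of the responder's type cannot rise above both its initial value and every probability so far assigned to wanting the activity. A rule that limits the daily belief therefore limits the type judgment too. This one fact shows that choices alone never block the activity and that experience takes beliefs at most one report past the participation threshold. Whether stopping can protect the responder under some prior then depends on the strength of a positive report and on the payoffs, and not on the persistence of preferences.

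\begin{thebibliography}{9}
\bibitem[B\"uhlmann(1967)]{buhlmann1967}
B\"uhlmann, H. (1967). Experience rating and credibility. \emph{ASTIN Bulletin}, 4(3):199--207.

\bibitem[Hardy et~al.(1952)]{hlp1952}
Hardy, G.~H., Littlewood, J.~E., and P\'olya, G. (1952). \emph{Inequalities}. Cambridge University Press, second edition.

\bibitem[Kovalenko and Lukyanov(2026)]{kovalenko2026}
Kovalenko, M. and Lukyanov, G. (2026). Who enters the record? Paywalls, contributor selection, and social learning. arXiv:2609.25071.

\bibitem[Krishnamurthy(2015)]{krishnamurthy2015}
Krishnamurthy, V. (2015). Structural results for partially observed Markov decision processes. arXiv:1512.03873.

\bibitem[Lovejoy(1987)]{lovejoy1987}
Lovejoy, W.~S. (1987). Some monotonicity results for partially observed Markov decision processes. \emph{Operations Research}, 35(5):736--743.

\bibitem[Smith and S{\o}rensen(2000)]{smith2000}
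Smith, L. and S{\o}rensen, P. (2000). Pathological outcomes of observational learning. \emph{Econometrica}, 68(2):371--398.

\bibitem[Zhang(2026)]{zhang2026}
Zhang, W. (2026). Why good experience can end joint activity. arXiv:2611.02292.
\end{thebibliography}

\appendix
\section{Proof of sharpness}\label{app:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take the Beta prior with parameters $ac_*$ and $a(1-c_*)$, where $a>0$. It has mean $c_*$ and variance $Rc_*(1-c_*)$, with $R=1/(1+a)$. On day 1, the measure $\nu$ in~\eqref{eq:form} is proportional to the prior and $t$ is constant. The first inequality in~\eqref{eq:credibility} is therefore an equality: $m_1=Rq_1+(1-R)c_*$.

Since $\ell_*(c_*)=1$, acceptance on day 1 is uninformative. A positive report has positive probability and gives $q_1=P^+$, so by~\eqref{eq:forecast},
\[
P_2^Z=P^+-(1-\gamma)(1-R)(P^+-c_*).
\]
This tends to $P^+$ as $a\to0$, which proves (i).

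If~\eqref{eq:condition} fails, choose $a$ so small that this forecast exceeds $\widehat p$. With $\chi=0$, $\phi_2$ is negative there. Every other first-day history has $q_1\le c_*$, hence $m_1\le c_*$ and $P_2^Z\le c_*$, and nothing is blocked on day 1. A positive report on day 1 followed by $G_2>0$ has positive probability. Identity~\eqref{eq:loss}, whose derivation did not use $P^+\le\widehat p$, now gives $\mathcal U_2(\varnothing)-\mathcal U_2(Z)<0$.
\end{proof}

\end{document}
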